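\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[sort]{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\pe}{\partial_\eta}
\newcommand{\pr}{\partial_\rho}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\bf Exact fields of compact sources in curved\\ Friedmann universes and in the $\Lambda$CDM model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve in position space the linearized Einstein--Euler equations for a spatially compact source in an open, flat or closed Friedmann--Lema\^itre--Robertson--Walker universe. Outside the source, the metric perturbation consists of a transverse traceless wave and a Newtonian potential. These obey two decoupled causal equations whose sources have compact support, and we obtain both fields at all multipolar orders. For the $\Lambda$CDM model of dust and a cosmological constant, with any spatial curvature, we find the Green's function in closed form as a single contour integral. In the flat case its tail is the residue of an explicit combination of Weierstrass functions. We also give closed forms for the gravitational and acoustic Green's functions of a universe with radiation, curvature and a cosmological constant.
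\end{abstract}

\tableofcontents

\section{Introduction}

The linearized field of an isolated system in Minkowski spacetime is known exactly in terms of its multipole moments \cite{BD,DI}. In a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe, a redshifted version of that solution suffices as long as geometric optics holds. For sources that evolve on a Hubble time two more effects matter: gravitational waves develop a tail inside the light cone, and the source disturbs the cosmic fluid. The scalar-vector-tensor (SVT) decomposition \cite{Bardeen} includes both effects, but its spatial projections spread a compact source over all of space.

Comp\`ere and Hoque \cite{CH1} avoided these projections by means of a generalized harmonic gauge. They decoupled the equations on spatially flat backgrounds and solved them to quadrupolar order for power law expansion. They have since extended the solution to all multipoles and to any flat expansion history \cite{CH2}; for de Sitter spacetime see also \cite{HSV}. Three problems remain.

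The first is spatial curvature, which these solutions do not include. The second is the dynamics of the fluid. In \cite{CH1,CH2} the quantity given compact support is a gauge-dependent shifted stress. This choice fixes the exterior pressure perturbation, which in general then differs from the one dictated by the equation of state. Chu and Liu \cite{Chu2,CL1,CL2} did evolve the fluid, and found its sound waves in the Weyl tensor, but only on flat backgrounds with a constant ratio of pressure to density. The third problem is the Green's function of the $\Lambda$CDM model. It has been constructed numerically and by convergent series \cite{JKS,CH2,BGJK}, and the latest of these studies reports that no closed form is available \cite{BGJK}.

We address all three problems. For any spatial curvature and any barotropic fluid with vanishing or positive sound speed, we reduce the Einstein--Euler system to two decoupled equations with compact sources, Eqs.~\eqref{main}. We solve them at all multipolar orders, with no slow-motion or short-wavelength approximation. We then obtain the $\Lambda$CDM Green's function in closed form for any curvature, Eqs.~\eqref{contour} and \eqref{dustF}. In the flat case it becomes Eq.~\eqref{residue}. As in \cite{CH1}, $\Lambda$CDM here means dust with a cosmological constant. When radiation and dust are both present our solution still holds, but we have its Green's function only as a convergent series.

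Section \ref{sec:eqs} contains the decoupling and Section \ref{sec:Green} the Green's functions. The multipole moments are defined in Section \ref{sec:multi}, and the metric is assembled from them in Section \ref{sec:sol}. Section \ref{sec:ccl} summarizes the results and their scope.

\section{Decoupled perturbations with compact sources}
\label{sec:eqs}

We write the perturbed metric as
\begin{equation}
ds^2=a^2(\eta)\left[-(1+2A)d\eta^2+2B_i\,d\eta\,dx^i+(\gamma_{ij}+h_{ij})dx^idx^j\right].
\end{equation}
Here $\gamma_{ij}$ is the metric of the simply connected space of constant curvature $K$,
\begin{equation}
\gamma_{ij}dx^idx^j=d\rho^2+S^2(\rho)\,d\Omega^2,\qquad S=\frac{\sin(\sqrt K\rho)}{\sqrt K},\qquad C:=\pr S,
\end{equation}
with $S=\rho$ for $K=0$. Indices are moved with $\gamma_{ij}$, whose covariant derivative is $D_i$. Angle brackets denote the symmetric trace-free (STF) part, and a two-index tensor written without indices denotes its trace. A dot is $\pe$, and $\cH:=\dot a/a$.

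The background contains a cosmological constant and a perfect fluid with equation of state $p(\epsilon)$. We assume that $\epsilon+p>0$ and that $c_s^2:=dp/d\epsilon$ either vanishes identically or lies in $(0,1]$. The Friedmann equations give
\begin{equation}
\beta:=4\pi Ga^2(\epsilon+p)=\cH^2-\dot\cH+K .
\end{equation}

Two commuting operators will be used throughout,
\begin{equation}
\cT:=\pe^2+2\cH\pe,\qquad L:=4K-\Delta_{\rm L},
\end{equation}
where $\Delta_{\rm L}$ is the Lichnerowicz Laplacian. Explicitly, $L$ equals $D^2+4K$ on scalars, $D^2+2K$ on vectors and $D^2-2K$ on STF tensors. On a space of constant curvature it commutes with the gradient, the symmetrized derivative, the divergence and the trace \cite{Lich}.

The slices of constant $\eta$ have extrinsic curvature $(\cH\delta^i_j+\kappa^i{}_j)/a$ and Ricci tensor $(2K\delta^i_j+r^i{}_j)/a^2$, where
\begin{equation}
\begin{gathered}
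\kappa_{ij}=\tfrac12\dot h_{ij}-D_{(i}B_{j)}-\cH A\gamma_{ij},\\
r_{ij}=-\tfrac12Lh_{ij}+D_{(i}w_{j)},\qquad w_i:=D^jh_{ij}-\tfrac12D_ih .
\end{gathered}
\end{equation}
We normalize the perturbation of the total stress-energy tensor as
\begin{equation}
e:=-8\pi Ga^2\,\delta T^0{}_0,\qquad j_i:=8\pi Ga^2\,\delta T^0{}_i,\qquad t^i{}_j:=8\pi Ga^2\,\delta T^i{}_j .
\end{equation}
The ten Einstein equations are equivalent to the two constraints, the trace-free evolution equation and the Raychaudhuri equation. In any gauge, their linearizations are
\begin{subequations}\label{EE}
\begin{align}
r+4\cH\kappa&=2e,\label{Ham}\\
D^j\kappa_{ij}-D_i\kappa&=-j_i,\label{Mom}\\
(\pe+2\cH)\kappa_{\langle ij\rangle}+r_{\langle ij\rangle}-D_{\langle i}D_{j\rangle}A&=t_{\langle ij\rangle},\label{Evo}\\
(\pe+\cH)\kappa-(D^2+3K-3\beta)A&=-\tfrac12(e+t).\label{Ray}
\end{align}
\end{subequations}

\subsection{Generalized harmonic gauge and the equation of state}

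To make contact with \cite{CH1}, let us impose for the moment
\begin{equation}
(\pe+2\cH)B_i=w_i-D_iA,\qquad \kappa=(\pe+\cH)A .
\end{equation}
For $K=0$ this is the generalized harmonic gauge. Related gauges were used in \cite{RK,KP}. In terms of $\psi_{ij}:=h_{ij}-(\frac12h+A)\gamma_{ij}$ and $\mathcal O^\pm:=-\pe^2+L+\cH^2\mp\dot\cH$, Eqs.~\eqref{EE} become
\begin{equation}\label{harm}
\begin{gathered}
\mathcal O^+(aA)=\tfrac a2(e+t+8\beta A),\qquad \mathcal O^+(aB_i)=2aj_i,\\
\mathcal O^-(a\psi_{ij})=-2a(t_{ij}+2\beta A\gamma_{ij}).
\end{gathered}
\end{equation}
These are the equations of \cite{CH1} with the flat Laplacian replaced by $L$.

The right-hand sides contain the unknown response of the fluid, so the system is not yet closed. In \cite{CH1,CH2} it is closed by giving $t_{ij}+2\beta A\gamma_{ij}$ compact support. Outside the source this means $\delta p=-(\epsilon+p)A$. On a dust background, for example, it produces a nonzero gauge-invariant pressure wherever $A\neq0$.

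We use the equation of state instead. Let the total stress-energy tensor be that of the fluid plus a first-order source $\tau_{\mu\nu}$. The fluid obeys $\delta p=c_s^2\delta\epsilon$, so that
\begin{equation}\label{closure}
t_{ij}=c_s^2\,e\,\gamma_{ij}+\Pi_{ij},\qquad \Pi^i{}_j:=8\pi Ga^2\left(\tau^i{}_j+c_s^2\,\tau^0{}_0\,\delta^i_j\right).
\end{equation}
This relation is gauge invariant because $\dot p=c_s^2\dot\epsilon$. The equations of motion of the fluid follow from the Bianchi identity. If $\tau_{\mu\nu}$ is conserved, they are the linearized Euler equations. If it is not, they include an exchange of energy and momentum with the source, as happens when the source forms out of the fluid. In particular, $\Pi_{ij}$ can be prescribed freely.

We call the source \emph{compact} if $\Pi_{ij}$ is smooth and vanishes for $\rho>d$ and for $\eta<\eta_i$, with $d<\pi/\sqrt K$ when $K>0$. We call a perturbation \emph{retarded} if it vanishes for $\eta<\eta_i$. A field that exists before $\eta_i$ can be included by linearity: one adds the corresponding solution, and $\Pi_{ij}$ is then the departure from its stress.

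\subsection{Reduction to two wave equations}

We first construct a local operator that produces transverse traceless (TT) tensors; see \cite{Beig} for operators of this kind. For an STF tensor $N_{ij}$, let $N_i:=D^jN_{ij}$ and $\nu:=D^iN_i$, and define
\begin{equation}\label{P}
(\cP N)_{ij}:=L(L-K)N_{ij}-2(L-K)D_{\langle i}N_{j\rangle}+\tfrac12D_{\langle i}D_{j\rangle}\nu .
\end{equation}
Commuting derivatives gives
\begin{equation}
D^jD_{\langle i}N_{j\rangle}=\tfrac12LN_i+\tfrac16D_i\nu,\qquad D^jD_{\langle i}D_{j\rangle}\nu=\tfrac23(L-K)D_i\nu .
\end{equation}
The divergence of \eqref{P} is therefore $(L-K)(LN_i-LN_i-\frac13D_i\nu+\frac13D_i\nu)=0$, and $\cP N$ is TT.

The SVT projector is $\cP$ divided by $L(L-K)$, and this division is what makes it nonlocal. On a free gravitational wave, however, $L=\cT$. We therefore divide by $\cT(\cT-K)$, which involves time integrals only. The idea of trading inverse Laplacians for time integrals was applied to the flat SVT Green's functions in \cite{CL1}. Here we apply it to the source, and define $N_{ij}$ as the retarded solution of
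\begin{equation}\label{N}
\cT(\cT-K)N_{ij}=\Pi_{\langle ij\rangle}.
\end{equation}
This is an ordinary differential equation at each point of space, so $N_{ij}$ vanishes for $\rho>d$.

We now drop the harmonic gauge and take
\begin{equation}\label{ansatz}
A=\Phi,\qquad B_i=2\dot N_i,\qquad h_{ij}=Z_{ij}+2(\cT+L-K)N_{ij}+(\nu-2\Phi)\gamma_{ij},
\end{equation}
where $\Phi$ is a scalar and $Z_{ij}$ is TT. For this metric,
\begin{equation}
\begin{aligned}
\kappa_{\langle ij\rangle}&=\tfrac12\dot h_{\langle ij\rangle}-2D_{\langle i}\dot N_{j\rangle},&
\kappa&=-\tfrac12\dot\nu-3(\dot\Phi+\cH\Phi),\\
w_i&=2(\cT+L-K)N_i+D_i(\Phi-\tfrac12\nu),\qquad&
r&=2\cT\nu+4(D^2+3K)\Phi .
\end{aligned}
\end{equation}
In Eq.~\eqref{Evo} the terms containing $\Phi$ cancel, as do those containing $\cT D_{\langle i}N_{j\rangle}$. What remains is
\begin{align}
t_{\langle ij\rangle}&=\tfrac12(\cT-L)h_{\langle ij\rangle}+2(L-K)D_{\langle i}N_{j\rangle}-\tfrac12D_{\langle i}D_{j\rangle}\nu\nonumber\\
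&=\tfrac12(\cT-L)Z_{ij}+\Pi_{\langle ij\rangle}-(\cP N)_{ij},
\end{align}
where we used $(\cT-L)(\cT+L-K)=\cT(\cT-K)-L(L-K)$ and Eq.~\eqref{N}. The other three equations in \eqref{EE} give
\begin{subequations}\label{fluid}
\begin{align}
e&=2(D^2+3K)\Phi-6\cH(\dot\Phi+\cH\Phi)+\ddot\nu+\cH\dot\nu,\\
j_i&=-2D_i(\dot\Phi+\cH\Phi)-\pe(\cT-K)N_i,\\
t&=6\big[\ddot\Phi+3\cH\dot\Phi+(2\dot\cH+\cH^2-K)\Phi\big].
\end{align}
\end{subequations}
It remains to impose \eqref{closure}, that is, $t_{\langle ij\rangle}=\Pi_{\langle ij\rangle}$ and $t-3c_s^2e=\Pi$. These two conditions are
\begin{subequations}\label{main}
\begin{align}
\left(\pe^2+2\cH\pe-D^2+2K\right)Z_{ij}&=2(\cP N)_{ij},\label{mainZ}\\
\left(\pe^2+3(1+c_s^2)\cH\pe+\mu-c_s^2D^2\right)\Phi&=\Sigma,\label{mainPhi}
\end{align}
\end{subequations}
where
\begin{equation}
\mu:=2\dot\cH+(1+3c_s^2)(\cH^2-K),\qquad \Sigma:=\tfrac16\Pi+\tfrac12c_s^2(\ddot\nu+\cH\dot\nu).
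\end{equation}
The divergence of the retarded STF solution of \eqref{mainZ} obeys a homogeneous wave equation with zero data. It therefore vanishes, and $Z_{ij}$ is TT as we assumed.

The operators in \eqref{main} are the familiar ones for tensor modes and for the Bardeen potential. The difference is that both right-hand sides now vanish for $\rho>d$, so that $Z_{ij}$ and $\Phi$ are separately causal. This is compatible with the acausality of the SVT variables \cite{CL1}: the terms of \eqref{ansatz} that contain $N_{ij}$ have compact support, but their SVT projections do not.

To prove uniqueness, take any smooth retarded solution with $\Pi_{ij}=0$. A retarded gauge transformation, found by integration in time, sets $A=B_i=0$. The Bianchi identity and Eq.~\eqref{Ray} then give
\begin{equation}
\begin{gathered}
\dot e+(1+3c_s^2)\cH e+D^ij_i+2\beta\kappa=0,\qquad (\pe+2\cH)j_i+c_s^2D_ie=0,\\
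\dot\kappa+\cH\kappa+\tfrac12(1+3c_s^2)e=0 .
\end{gathered}
\end{equation}
For $c_s>0$ this is a symmetric hyperbolic system for $(c_se,j_i,\kappa)$. For $c_s=0$ it gives first $j_i=0$ and then ordinary differential equations for $(e,\kappa)$. In both cases $e=j_i=\kappa=0$. Since $\kappa=\dot h/2$, the trace $h$ vanishes, and Eq.~\eqref{Mom} gives $D^jh_{ij}=0$. Eq.~\eqref{Evo} becomes $(\cT-L)h_{ij}=0$, and hence $h_{ij}=0$.

We have thus established our first main result. \emph{For any $K$ and any compact source, the linearized Einstein--Euler equations \eqref{EE} and \eqref{closure} have a retarded solution that is unique up to gauge. Its metric is \eqref{ansatz} and its matter perturbation is \eqref{fluid}, where $N_{ij}$, $Z_{ij}$ and $\Phi$ are the retarded solutions of \eqref{N} and \eqref{main}. For $\rho>d$ the metric is}
\begin{equation}\label{exterior}
ds^2=a^2\left[-(1+2\Phi)d\eta^2+\big((1-2\Phi)\gamma_{ij}+Z_{ij}\big)dx^idx^j\right].
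\end{equation}

Two cases deserve comment.
\begin{enumerate}
\item For dust, with any $K$ and any cosmological constant, Eq.~\eqref{mainPhi} contains no spatial derivative. Both $\Phi$ and $\delta T^\mu{}_\nu$ then vanish for $\rho>d$, and the exterior field is exactly the TT wave $Z_{ij}$.

\item Additional barotropic fluids that interact only gravitationally leave \eqref{N} and \eqref{mainZ} unchanged. For each of them write $\delta\epsilon_I=(\epsilon_I+p_I)\delta_I$ and $(\delta T_I)^0{}_i=(\epsilon_I+p_I)D_i\theta_I$. In the metric \eqref{ansatz}, their continuity and Euler equations are
\begin{equation}
\dot\delta_I+D^2\theta_I-3\dot\Phi=\tfrac12\dot\nu,\qquad \dot\theta_I+(1-3c_I^2)\cH\theta_I+c_I^2\delta_I+\Phi=0 ,
\end{equation}
and the right-hand side of \eqref{mainPhi} gains the term $4\pi Ga^2\sum_I(c_I^2-c_s^2)\delta\epsilon_I$. The scalars are now coupled to each other, but their prescribed sources remain compact.
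\end{enumerate}

\section{Green's function for the $\Lambda$CDM model}
\label{sec:Green}

In Section \ref{sec:sol} both equations \eqref{main} will be reduced to scalar equations of the form
\begin{equation}\label{wave}
\left(\pe^2-U(\eta)-D^2+K\right)\varphi=f .
\end{equation}
For gravitational waves $U=\ddot a/a+K$. When $K=0$, the operator is then $-\mathcal O^-$.

\subsection{Reduction to two dimensions}

We extend to curved sections the dimensional reduction used by Chu \cite{Chu1}. Let $H_n:=\pr^2+2n(C/S)\pr-n^2K$. Using $\pr C=-KS$ and $C^2+KS^2=1$, one finds for any function $g(\rho)$
\begin{equation}
S^{-1}\pr H_ng=H_{n+1}S^{-1}\pr g,\qquad (D^2-K)(S^\ell g\,Y_{\ell m})=S^\ell Y_{\ell m}H_{\ell+1}g ,
\end{equation}
where $Y_{\ell m}$ are the spherical harmonics. Since $H_0=\pr^2$, it follows that
\begin{equation}\label{ladder}
(D^2-K)(Y_{\ell m}\cD_\ell g)=Y_{\ell m}\cD_\ell\,\pr^2g,\qquad \cD_\ell:=S^\ell\left(-S^{-1}\pr\right)^{\ell+1}.
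\end{equation}

Let $T:=\eta-\eta'$. The Riemann function $R(\eta,\eta';s)$ is defined by
\begin{equation}\label{Goursat}
(\pe^2-\partial_s^2-U)R=0,\qquad R=1\quad\text{on}\quad s=\pm T .
\end{equation}
In the null coordinates $x_\pm=(T\pm s)/2$, this is equivalent to
\begin{equation}\label{Volterra}
R(x_+,x_-)=1+\int_0^{x_+}\!dy_+\int_0^{x_-}\!dy_-\,U(\eta'+y_++y_-)\,R(y_+,y_-).
\end{equation}
The $n$th term of the iteration is bounded by $(|x_+x_-|\sup|U|)^n/(n!)^2$. Hence $R$ exists, is unique and is even in $s$, for either sign of $x_+x_-$, whenever $U$ is smooth on the integration rectangle.

The retarded Green's function in two dimensions is $\frac12R\,\theta(T-|s|)$. Applying $2\cD_0$ to it gives
\begin{equation}\label{G}
G_+=\frac{\delta(T-s)}{S(s)}+V(\eta,\eta';s)\,\theta(T-s),\qquad V:=-\frac{\partial_sR}{S(s)},
\end{equation}
where $s$ is now the spatial geodesic distance. By \eqref{ladder}, $G_+$ solves the homogeneous equation for $s>0$. At $s=0$ the tail $V$ is smooth, while the first term supplies the source $4\pi\delta_4(x,x')$. Thus $G_+$ is the retarded Green's function of \eqref{wave}, normalized as in \cite{CH1}. For $K>0$ and $T\geq\pi/\sqrt K$, one sums the two-dimensional kernel over the images $s+2\pi n/\sqrt K$, $n\in\mathbb Z$, before applying $\cD_0$.

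\subsection{A contour integral for the Riemann function}

Consider the mode equation $\ddot g+(k^2-U)g=0$. A product $F$ of two of its solutions obeys
\begin{equation}\label{third}
\dddot F+4(k^2-U)\dot F-2\dot UF=0 .
\end{equation}
Following Hermite's treatment of the Lam\'e equation \cite{WW}, suppose that \eqref{third} has a solution that is a monic polynomial of degree $n$ in $k^2$. Potentials with this property are called finite-gap \cite{DN}. The derivative of
\begin{equation}\label{W}
W^2:=(k^2-U)F^2+\tfrac12F\ddot F-\tfrac14\dot F^2
\end{equation}
is $F/2$ times the left-hand side of \eqref{third}. Therefore $W^2$ is a time-independent monic polynomial of degree $2n+1$ in $k^2$.

Fix a compact time interval, and choose $k_0$ so large that neither $F$ nor $W^2$ vanishes for $|k|\geq k_0$. In that region the branches $\sqrt F\sim k^n$ and $W\sim k^{2n+1}$ are single valued, and $W$ is odd. By \eqref{W}, the function
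\begin{equation}\label{gplus}
g_+(k):=\frac{\sqrt{F(\eta,k)F(\eta',k)}}{2iW(k)}\exp\left(iW(k)\int_{\eta'}^\eta\frac{d\eta''}{F(\eta'',k)}\right)
\end{equation}
solves the mode equation in $\eta$. It has two further properties:
\begin{enumerate}
\item[(i)] $e^{-ikT}g_+(k)$ is holomorphic at infinity, with leading term $1/(2ik)$.
\item[(ii)] $g_+(k)+g_+(-k)$ extends to an entire function of $k$, because it is the solution with value $0$ and derivative $1$ at $\eta=\eta'$.
\end{enumerate}
Integrate counterclockwise over the circle $|k|=k_0$. Using first (ii), then $k\to-k$, and finally (i), we find
\begin{equation}
\oint g_+(k)e^{ikT}dk=-\oint g_+(-k)e^{ikT}dk=\oint g_+(k)e^{-ikT}dk=\pi .
\end{equation}
The function $\pi^{-1}\oint g_+\cos(ks)\,dk$ thus equals $1$ on $s=\pm T$. It also solves the differential equation in \eqref{Goursat}, since its integrand does. By uniqueness it is the Riemann function:
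\begin{equation}\label{contour}
R(\eta,\eta';s)=\oint\frac{dk}{2\pi i}\,\frac{\sqrt{F(\eta,k)F(\eta',k)}}{W(k)}\exp\left(iW(k)\int_{\eta'}^\eta\frac{d\eta''}{F(\eta'',k)}\right)\cos ks .
\end{equation}
The tail $V$ is obtained by replacing $\cos ks$ with $k\sin(ks)/S(s)$. Building Riemann functions from separated solutions is a classical method \cite{Copson}. The finite-gap property is what allows the Fourier integral to be replaced by an integral over a circle.

\subsection{Closed forms}

Let $\omega_X:=H_0^2\Omega_X$ for radiation, matter and the cosmological constant. Then
\begin{equation}\label{Fried}
\dot a^2=\omega_r+\omega_ma-Ka^2+\omega_\Lambda a^4,\qquad U=\frac{\omega_m}{2a}+2\omega_\Lambda a^2 .
\end{equation}

\paragraph{The $\Lambda$CDM model with any curvature.}
Set $\omega_r=0$ and try $F=F_0+F_2a^2+F_{-1}/a$ with time-independent coefficients. Eq.~\eqref{Fried} gives
\begin{equation}
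\ddot F=F_2\left(6\omega_\Lambda a^4-4Ka^2+3\omega_ma\right)+F_{-1}\left(\frac{3\omega_m}{2a^2}-\frac Ka\right).
\end{equation}
The left-hand side of \eqref{third} is $\dot a$ times a Laurent polynomial in $a$. Its terms in $a^3$, $a^0$ and $a^{-3}$ cancel identically, which leaves
\begin{equation}
8\left[(k^2-K)F_2-\omega_\Lambda F_0\right]a+\left[\omega_mF_0-(4k^2-K)F_{-1}\right]a^{-2}=0 .
\end{equation}
These are two linear conditions on three coefficients, so a solution exists. The constant $W^2$ is the $a^0$ term of \eqref{W}, which is $k^2F_0^2+\frac94F_{-1}(\omega_mF_2-\omega_\Lambda F_{-1})$. We obtain
\begin{subequations}\label{dustF}
\begin{align}
F&=\left(k^2-\tfrac K4\right)\left(k^2-K+\omega_\Lambda a^2\right)+\frac{\omega_m(k^2-K)}{4a},\\
W^2&=k^2(k^2-K)\left[(k^2-K)\left(k^2-\tfrac K4\right)^2+\tfrac{27}{64}\,\omega_m^2\omega_\Lambda\right].
\end{align}
\end{subequations}
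This is our second main result. \emph{Eqs.~\eqref{G}, \eqref{contour} and \eqref{dustF} give the retarded Green's function of the $\Lambda$CDM model for all values of $\Omega_m$, $\Omega_\Lambda$ and $K$.} With $d\eta=da/\dot a$, the phase in \eqref{contour} is an elliptic integral between the scale factors at emission and at observation. The function $a(\eta)$ itself is not needed.

\paragraph{The flat $\Lambda$CDM model.}
For $K=0$ a factor $k^2$ can be removed from both $F$ and $W$, leaving
\begin{equation}
F=k^2+\tfrac12U,\qquad W^2=k^6+\tfrac14g_3,\qquad g_3:=\tfrac{27}{16}H_0^6\,\Omega_m^2\Omega_\Lambda .
\end{equation}
Evaluating \eqref{W} at $k^2=-U/2$ gives $\dot U^2=2U^3-4g_3$. With the big bang at $\eta=0$, this means
\begin{equation}
U=2\wp(\eta),
\end{equation}
where $\wp$ is the Weierstrass function with invariants $g_2=0$ and $g_3$. Its real period $\Gamma(\frac13)^3/(2\pi g_3^{1/6})$ coincides with the total conformal time $\eta_{\rm max}$ given in \cite{CH1}.

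Let $\sigma$ and $\zeta$ be the associated Weierstrass functions. By the addition theorems \cite{WW}, Hermite's function $E(\eta,z):=e^{-\eta\zeta(z)}\sigma(z+\eta)/[\sigma(z)\sigma(\eta)]$ satisfies
\begin{equation}
\frac{\dot E}{E}=\frac{\wp'(\eta)-\wp'(z)}{2[\wp(\eta)-\wp(z)]},\qquad E(\eta,z)E(\eta,-z)=\wp(\eta)-\wp(z).
\end{equation}
Put $k=i\sqrt{\wp(z)}$, with $\sqrt{\wp(z)}\sim1/z$ near $z=0$. Then $F=\wp(\eta)-\wp(z)$ and $2iW=-\wp'(z)$. Comparing logarithmic derivatives, and values at $\eta=\eta'$, shows that $g_+=-E(\eta,z)E(\eta',-z)/\wp'(z)$. Moreover $k\,dk=-\wp'(z)dz/2$, and the circle $|k|=k_0$ becomes a clockwise loop around $z=0$. The tail is therefore
\begin{equation}\label{residue}
\boxed{\;V(\eta,\eta';s)=\Res_{z=0}\left[\frac{\sigma(z+\eta)\,\sigma(z-\eta')}{\sigma(\eta)\,\sigma(\eta')\,\sigma(z)^2}\;e^{-(\eta-\eta')\zeta(z)}\;\frac{\sinh\big(s\sqrt{\wp(z)}\big)}{s}\right]\;}
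\end{equation}
throughout the light cone, for all $0<\eta'\leq\eta<\eta_{\rm max}$.

As a check, insert the expansions $\sigma=z-g_3z^7/840$, $\zeta=1/z-g_3z^5/140$ and $\sqrt\wp=1/z+g_3z^5/56$, which hold up to $O(g_3^2)$. With $\Delta:=T^2-s^2$, the residue is
\begin{equation}
\begin{split}
V=\frac1{\eta\eta'}&+g_3\,\frac{\eta^5-\eta'^5}{140\,T}\\
&+g_3\,\frac{72\Delta T^2(2T^2+7\eta\eta')-6\Delta^2(3T^2+7\eta\eta')-\Delta^3}{40320\,\eta\eta'}+O(g_3^2).
\end{split}
\end{equation}
The first term is the known tail of matter domination \cite{Chu1,CH1}. At $\Delta=0$ the expansion agrees with the light-cone value $(2T)^{-1}\int_{\eta'}^\eta U=[\zeta(\eta')-\zeta(\eta)]/T$ required by \eqref{Volterra}.

Our solution does not use the second operator $\mathcal O^+$ of \cite{CH1,CH2}, but its flat Green's function follows at once. The map $\pe-\cH$ sends modes of $\mathcal O^-$ to modes of $\mathcal O^+$ and multiplies Wronskians by $k^2$. Hence $k^{-2}(\pe-\cH(\eta))(\partial_{\eta'}-\cH(\eta'))g_+$ has properties (i) and (ii), and substituting it for $g_+$ gives the Riemann function of $\mathcal O^+$.

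\paragraph{Radiation, curvature and a cosmological constant.}
Suppose that $U=2X+U_0$, where $U_0$ is constant and $\dot X^2=4P(X)$ for a monic cubic $P$ whose roots sum to $X_0$. Expanding $P$ about the zero of $F$ in \eqref{W} shows that
\begin{equation}\label{onegap}
F=k^2-U_0-X_0+X,\qquad W^2=-P(U_0+X_0-k^2)
\end{equation}
is a solution. For $\omega_m=0$ we have $X=\omega_\Lambda a^2$, $U_0=0$ and $P=X(X^2-KX+\omega_r\omega_\Lambda)$. Thus \eqref{contour} holds with
\begin{equation}\label{radF}
F=k^2-K+\omega_\Lambda a^2,\qquad W^2=(k^2-K)\left[k^2(k^2-K)+\omega_r\omega_\Lambda\right].
\end{equation}

\paragraph{Radiation together with dust.}
If $\omega_r$ and $\omega_m$ are both positive, no polynomial $F$ exists. Indeed, for $F=\sum_{j=0}^nf_jk^{2(n-j)}$ with $f_0=1$, Eq.~\eqref{third} requires
\begin{equation}
4\dot f_{j+1}=-\dddot f_j+4U\dot f_j+2\dot Uf_j,\qquad f_{n+1}=0 .
\end{equation}
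The solutions $f_j$ of this recursion are polynomials in $U$ and its derivatives \cite{GD}. The scale factor now has a simple zero at the big bang, so $f_1=U/2+\text{const}$ has a simple pole there. At each further step $\dddot f_j$ is strictly the most singular term. Hence $f_j$ has a pole of order $2j-1$, and the recursion never ends. Within the family \eqref{Fried}, the representation \eqref{contour} therefore applies exactly when $\Omega_r\Omega_m=0$. In the other cases $R$ is given by the series \eqref{Volterra}.

\subsection{Comparison with earlier work}

Closed forms for flat power law cosmologies were found by Chu \cite{Chu1,Chu2} and confirmed in \cite{CH1}. The tensor Fourier modes of the flat model with dust and a cosmological constant were expressed through Weierstrass functions in \cite{modes}, also by means of a polynomial product of solutions. Exact modes for radiation with a cosmological constant appear in \cite{LHBN,BT}. In position space, the flat $\Lambda$CDM tail was computed numerically in \cite{JKS}, where $U$ was also approximated by two double poles and a constant. These are the poles of $2\wp$ at $0$ and $\eta_{\rm max}$. Ref.~\cite{CH2} gives a Volterra construction for any flat history, together with an analytical representation for $\Lambda$CDM including radiation. Ref.~\cite{BGJK} solves the characteristic problem numerically and by a double series. To our knowledge, the position-space formulae \eqref{contour} and \eqref{residue} are new, as is the solution \eqref{dustF} with both curvature and a cosmological constant.

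\section{Multipolar decomposition of the source}
\label{sec:multi}

Consider \eqref{wave} with a smooth source $f=\sum f_{\ell m}(\eta,\rho)Y_{\ell m}$ supported in $\rho\leq d$, $\eta\geq\eta_i$. We replace each partial wave first by a source on a line and then by a source at a point.

\subsection{Line densities}

Let $\xi(\rho):=\int_0^\rho S$. For $|y|\leq d$ define
\begin{equation}\label{line}
\hat f_{\ell m}(\eta,y):=\frac1{\ell!}\int_{|y|}^dd\rho\;S(\rho)^{1-\ell}\,[\xi(\rho)-\xi(y)]^\ell f_{\ell m}(\eta,\rho).
\end{equation}
Extend it by zero and, if $K>0$, periodically with period $2\pi/\sqrt K$. Since $f_{\ell m}/S^\ell$ is smooth and even in $\rho$, the function $\hat f_{\ell m}$ is smooth and even in $y$. Since $S^{-1}\pr=\partial_\xi$, Cauchy's formula for repeated integrals gives $\cD_\ell\hat f_{\ell m}=f_{\ell m}$. By \eqref{ladder}, the retarded solution is then $\varphi_{\ell m}=\cD_\ell\hat\varphi_{\ell m}$, with
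\begin{equation}\label{everywhere}
\hat\varphi_{\ell m}(\eta,\rho)=\frac12\int d\eta'\!\int dy\;R(\eta,\eta';\rho-y)\,\theta(\eta-\eta'-|\rho-y|)\,\hat f_{\ell m}(\eta',y).
\end{equation}
This function is even about the origin and, for $K>0$, about the antipode, so that $\varphi_{\ell m}Y_{\ell m}$ is regular at both. Eq.~\eqref{everywhere} holds inside and outside a source of any size.

\subsection{Multipole moments}

Assume now that the background is smooth back to the time $\eta_i-d$. In a big bang model this says that the source is smaller than the particle horizon when it turns on. We define the multipole moments of $f$ as
\begin{equation}\label{moments}
\begin{split}
M_{\ell m}[f](\eta):=\int_0^ddy\,\Big[&\hat f_{\ell m}(\eta+y,y)+\hat f_{\ell m}(\eta-y,y)\\
&+\int_{\eta-y}^{\eta+y}d\eta'\,\partial_yR(\eta,\eta';y)\,\hat f_{\ell m}(\eta',y)\Big].
\end{split}
\end{equation}
For $K=U=0$ they reduce to
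\begin{equation}
M_{\ell m}[f](\eta)=\frac1{2^\ell\ell!}\int_0^dd\rho\,\rho^{\ell+2}\int_{-1}^1dz\,(1-z^2)^\ell f_{\ell m}(\eta+z\rho,\rho),
\end{equation}
which are the scalar moments of Blanchet and Damour \cite{BD} up to normalization.

To see that the moments determine the exterior field, suppress the labels $\ell m$ and set
\begin{equation}
\Xi(\eta,\rho):=\frac12\int_{|\rho|}^ddy\int_{|\eta'-\eta|<y-|\rho|}d\eta'\;R(\eta,\eta';y-|\rho|)\,\hat f(\eta',y)
\end{equation}
for $|\rho|\leq d$, extended in the same way as $\hat f$. By \eqref{Goursat}, $\frac12R\,\theta(s-|T|)$ is a Green's function of $\partial_s^2-\pe^2+U$. Thus $\Xi$ is Duhamel's solution for evolution in $\rho$, inward from zero data at $\rho=d$, and it obeys $(\pr^2-\pe^2+U)\Xi=\hat f$ for $0<\rho\leq d$. Differentiating it gives $\pr\Xi(\eta,0^+)=-M(\eta)/2$. Including the resulting kink at the origin, we find
\begin{equation}
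(\pe^2-\pr^2-U)(\hat\varphi+\Xi)=M(\eta)\,\delta(\rho),
\end{equation}
where the delta function is periodic if $K>0$. The sum $\hat\varphi+\Xi$ vanishes for $\eta<\eta_i-d$, so it is the retarded solution of this equation. Outside the source $\Xi=0$, and therefore
\begin{equation}\label{phihat}
\hat\varphi(\eta,\rho)=\frac12\int^{\eta-\rho}d\eta'\,R(\eta,\eta';\rho)\,M(\eta'),\qquad\rho>d .
\end{equation}
Applying $\cD_\ell$ gives $\varphi_{\ell m}=\cW_\ell\big[M_{\ell m}[f]\big]$, where
\begin{equation}\label{Wl}
\cW_\ell[M]:=\frac{S^\ell}2\left(-\frac1S\pr\right)^{\ell}\left[\frac{M(\eta-\rho)}{S(\rho)}+\int^{\eta-\rho}d\eta'\,V(\eta,\eta';\rho)\,M(\eta')\right].
\end{equation}
The first term propagates on the light cone and the second is the tail. The time integrals start at $\eta_i-d$, and the source enters only at times up to $\eta-\rho+d<\eta$. For $K>0$, waves that have crossed the antipode are included by summing \eqref{phihat} over $\rho\to|\rho+2\pi n/\sqrt K|$ before applying $\cD_\ell$.

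\section{Perturbations at all multipolar orders}
\label{sec:sol}

\subsection{Tensor solution}

We encode $Z_{ij}$ in two scalars, as is done in the construction of tensor harmonics on the three-sphere \cite{GS}. The vector $X:=S\,\pr$ satisfies $D_iX_j=C\gamma_{ij}$ and $D^2X_i=-KX_i$. Hence, for any TT tensor,
\begin{equation}\label{Debye}
D^2(X^iX^jZ_{ij})=X^iX^j(D^2-2K)Z_{ij}=X^iX^jLZ_{ij}.
\end{equation}
The operator $(\curl Z)_{ij}:=\varepsilon_i{}^{kl}D_kZ_{lj}$ preserves TT tensors. It commutes with $L$ on them, because its square is $K-L$. We define
\begin{equation}
u:=X^iX^jZ_{ij}=S^2Z_{\rho\rho},\qquad v:=X^iX^j(\curl Z)_{ij}=\varepsilon^{AB}\nabla_AZ_{\rho B}.
\end{equation}
Capital indices refer to the unit sphere, with metric $\Omega_{AB}$, derivative $\nabla_A$ and area form $\varepsilon_{AB}$.

By \eqref{mainZ} and \eqref{Debye}, $au$ and $av$ obey \eqref{wave} with $U=\ddot a/a+K$ and with compact sources. The corresponding mass-type and current-type moments are
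\begin{equation}\label{IJ}
I_{\ell m}:=M_{\ell m}\big[2aX^iX^j(\cP N)_{ij}\big],\qquad J_{\ell m}:=M_{\ell m}\big[2aX^iX^j(\curl\cP N)_{ij}\big],
\end{equation}
and outside the source
\begin{equation}\label{uv}
u_{\ell m}=a^{-1}\cW_\ell[I_{\ell m}],\qquad v_{\ell m}=a^{-1}\cW_\ell[J_{\ell m}].
\end{equation}

The other components of $Z_{ij}$ follow from the TT conditions, which read
\begin{equation}\label{TT}
\Omega^{AB}Z_{AB}=-u,\qquad\nabla^AZ_{\rho A}=-S^{-1}\pr(Su),\qquad\nabla^BZ_{AB}=-\pr(S^2Z_{\rho A}).
\end{equation}
For $\ell=0$ they give $\pr(Su)=0$. For $\ell=1$, where $Z_{AB}$ is a pure trace, they give $\pr(S^2v)=0$ and $\pr(S\pr(Su))=u$. The nonzero solutions of these equations behave as $\rho^0$, $\rho^{-1}$ or $\rho^{-2}$ at the origin. But $Z_{ij}$ is smooth and TT also inside the source, so $u$ and $v$ are $O(\rho^2)$. The multipoles $\ell=0,1$ are therefore absent.

For $\ell\geq2$ let $Y^{\ell m}_A:=\nabla_AY_{\ell m}$ and $Y^{\ell m}_{AB}:=(\nabla_A\nabla_B-\frac12\Omega_{AB}\nabla^2)Y_{\ell m}$. Using $\nabla^BY^{\ell m}_{AB}=-\frac12(\ell-1)(\ell+2)Y^{\ell m}_A$, we solve \eqref{TT} algebraically:
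\begin{subequations}\label{Zsol}
\begin{align}
Z_{\rho\rho}&=\frac1{S^2}\sum_{\ell\geq2,\,m}u_{\ell m}Y_{\ell m},\\
Z_{\rho A}&=\sum_{\ell\geq2,\,m}\frac1{\ell(\ell+1)}\left[\frac{\pr(Su_{\ell m})}S\,Y^{\ell m}_A+v_{\ell m}\,\varepsilon_A{}^BY^{\ell m}_B\right],\\
Z_{AB}&=-\frac u2\,\Omega_{AB}+\sum_{\ell\geq2,\,m}\frac{(\ell-2)!}{(\ell+2)!}\Big\{\big[2\pr\big(S\pr(Su_{\ell m})\big)-\ell(\ell+1)u_{\ell m}\big]Y^{\ell m}_{AB}\nonumber\\
&\hspace{6.2cm}+2\pr(S^2v_{\ell m})\,\varepsilon_A{}^CY^{\ell m}_{CB}\Big\}.\label{ZAB}
\end{align}
\end{subequations}
These sums are the harmonic expansions of a smooth field, so they converge. For the $\Lambda$CDM model $\Phi$ vanishes outside the source. Eqs.~\eqref{uv} and \eqref{Zsol}, with the tail given by \eqref{contour} and \eqref{dustF}, are then the complete exterior field.

\subsection{Scalar solution}

For $c_s>0$ introduce the acoustic time $\vartheta:=\int c_s\,d\eta$ and the function $b:=\sqrt{c_s/(\epsilon+p)}$. Since $\pe\ln(\epsilon+p)=-3(1+c_s^2)\cH$, the time derivatives in \eqref{mainPhi} combine into $c_s^2b^{-2}\partial_\vartheta b^2\partial_\vartheta$. That equation becomes
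\begin{equation}
\left(\partial_\vartheta^2-U_s-D^2+K\right)(b\Phi)=\frac{b\Sigma}{c_s^2},\qquad U_s:=\frac{\partial_\vartheta^2b}b-\frac\mu{c_s^2}+K ,
\end{equation}
which is \eqref{wave} with $(\eta,U)$ replaced by $(\vartheta,U_s)$. Let a superscript $s$ denote this replacement throughout Section \ref{sec:multi}. If the source turns on inside the sound horizon, its exterior potential is
\begin{equation}\label{Phisol}
\Phi=\frac1b\sum_{\ell\geq0,\,m}Y_{\ell m}\,\cW^s_\ell\Big[M^s_{\ell m}\big[b\Sigma/c_s^2\big]\Big].
\end{equation}
For a larger source one uses \eqref{everywhere}. The density and momentum of the sound wave follow from \eqref{fluid}.

For radiation with curvature and a cosmological constant, we have $\vartheta=\eta/\sqrt3$ and $b\propto a^2$. This gives $U_s=2X_s+K$, where
\begin{equation}
X_s:=3(\cH^2+K)=3\left(\frac{\omega_r}{a^2}+\omega_\Lambda a^2\right),\qquad(\partial_\vartheta X_s)^2=4(X_s-3K)(X_s^2-36\,\omega_r\omega_\Lambda).
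\end{equation}
By \eqref{onegap}, the acoustic Riemann function is \eqref{contour} in the time $\vartheta$, with
\begin{equation}
F=k^2-K+3\cH^2,\qquad W^2=(k^2-K)\left[(k^2-4K)^2-36\,\omega_r\omega_\Lambda\right].
\end{equation}
Together with \eqref{radF}, this puts both Green's functions of these universes in closed form.

\subsection{The point quadrupole}

As an example, take the distributional limit $\Pi_{\langle ij\rangle}=q_{ij}(\eta)\,\delta_3(x)$. Then $N_{ij}=Q_{ij}(\eta)\,\delta_3(x)$, where $\cT(\cT-K)Q_{ij}=q_{ij}$. Because $X^i$ vanishes at the origin, $X^iX^j(\cP N)_{ij}$ is a distribution of order at most two supported there. By rotational covariance it is a multiple of $Q^{ij}D_iD_j\delta_3$, and the coefficient depends only on the principal symbol of $\cP$,
\begin{equation}
p_{ij}=k^4Q_{ij}-2k^2k_{(i}Q_{j)l}k^l+\tfrac12(k_ik_j+k^2\delta_{ij})Q_{ln}k^lk^n .
\end{equation}
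Since $\partial^2p_{ij}/\partial k_i\partial k_j=6Q_{ij}k^ik^j$, the coefficient is $6$ for every $K$. The source of $v$ vanishes by parity. With $n^i$ the direction of the observer as seen from the source, we obtain the exact formula
\begin{equation}\label{quad}
u=\frac{3\,n^in^j}{\pi a(\eta)}\,S^2\left(\frac1S\pr\right)^2\left[\frac{(aQ_{ij})(\eta-\rho)}{S(\rho)}+\int^{\eta-\rho}d\eta'\,V(\eta,\eta';\rho)\,(aQ_{ij})(\eta')\right],
\end{equation}
with images added as before if $K>0$.

In the Minkowski limit, Eqs.~\eqref{quad} and \eqref{ZAB} give $Z_{ij}\simeq\pe^4Q^{\rm TT}_{ij}/(2\pi\rho)=q^{\rm TT}_{ij}/(2\pi\rho)$ at large distance. A conserved source with mass quadrupole $\mathcal M_{ij}$ has $q_{ij}=4\pi G\ddot{\mathcal M}_{ij}$. We thus recover Einstein's formula $Z_{ij}\simeq2G\ddot{\mathcal M}^{\rm TT}_{ij}/\rho$, which checks the normalization of \eqref{Zsol} and \eqref{quad}.

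\section{Conclusion}
\label{sec:ccl}

We solved the retarded problem for a compact source in a FLRW universe of any spatial curvature, with a cosmic fluid that obeys its own equation of state. The exterior field consists of a TT wave, fixed by two families of moments with $\ell\geq2$, and a sound wave, fixed by one family with $\ell\geq0$. All the moments are integrals over the source region, and the sound wave is absent for dust. This extends the flat solutions of \cite{CH1,CH2} and removes the need to prescribe the exterior pressure.

We also found that the gravitational wave potential of the $\Lambda$CDM model is finite-gap for every value of the curvature. Its Green's function is consequently a single contour integral, which in the flat case is the residue \eqref{residue}. This formula gives an exact expression for the tail computed numerically in \cite{JKS,BGJK}.

Our analysis is linear and treats the stress of the source as given. The closed forms cover dust or radiation, each with arbitrary curvature and cosmological constant. We showed that the finite-gap property fails when both are present. Whether the Green's function across radiation--matter equality has a closed form of another kind remains open.

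\end{document}
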